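\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theoremIntro}{Theorem}
\renewcommand{\thetheoremIntro}{\Alph{theoremIntro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\Zp}{\mathbb Z_p}\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\OO}{\mathcal O}\newcommand{\HH}{\mathcal H}
\newcommand{\fX}{\mathfrak X}\newcommand{\fY}{\mathfrak Y}
\newcommand{\fF}{\mathfrak F}\newcommand{\fJ}{\mathfrak J}
\newcommand{\Ig}{\mathfrak{Ig}}\newcommand{\mupi}{\mu_{p^\infty}}
\newcommand{\Kli}{\mathrm{Kli}}\newcommand{\db}{\bar\partial}
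\newcommand{\sX}{\mathsf X}\newcommand{\sY}{\mathsf Y}\newcommand{\sZ}{\mathsf Z}
\newcommand{\sL}{\mathsf L}\newcommand{\sM}{\mathsf M}\newcommand{\sE}{\mathsf E}
\newcommand{\sH}{\mathsf H}\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\GSp}{GSp}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\KS}{KS}\DeclareMathOperator{\FJ}{FJ}
\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\im}{Im}

\title[Theta operators at the boundary and their kernel]{Theta operators for $\GSp_{2g}$ at the boundary, and their kernel for $\GSp_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct $p$-adic families of theta operators over the locus of $p$-rank $\ge r$ of a toroidal compactification of the Siegel variety of genus $g$, for all $p$, $g$, $r$ and for vector-valued weights. For the Siegel threefold we compute their kernel on classical forms, and the kernel of $\vartheta$ on interior coherent $H^1$ in every weight $(k_1,k_2)$ with $k_2\ne2$. The main tool is a Fourier--Jacobi expansion principle in degree one.
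\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Theta operators}
The operator $\vartheta=q\,d/dq$ raises the weight of a $p$-adic modular form by two, and twists its Galois representation by the cyclotomic character. Katz obtained it from the Gauss--Manin connection and the unit-root splitting \cite{KatzCM}. His construction, together with the $p$-adic interpolation of the powers of $\vartheta$, was carried over to the ordinary and $\mu$-ordinary loci of PEL Shimura varieties in \cite{EFMV,EM}.

Howe \cite{Howe} explained the interpolation by showing that $\vartheta$ is the derivative of an action of $\mupi$ on the Igusa tower. The most general result of this kind is due to Graham, van Hoften and Howe \cite{GHH}. For odd $p$, they integrate Maass--Shimura operators to a formal group action on the Igusa tower over the $\mu$-ordinary locus of an open Shimura variety of Hodge type. Modulo $p$, theta operators on such varieties, and their injectivity on $H^0$, are studied by Ortiz \cite{Ortiz}.

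\subsection{Beyond the ordinary locus}
Cuspidal classes in higher coherent cohomology vanish on the ordinary locus. For this reason, higher Hida theory for the compactified Siegel threefold $X$ \cite{Pilloni,LPSZ} uses a Klingen tower $\fX_\Kli$ over the locus of $p$-rank $\ge1$. This tower carries line bundles $\fF^{(k_1,k_2)}$, where $k_1$ is a $p$-adic weight and $k_2\in\ZZ$. For a classical weight $\kappa=(k_1,k_2)$ there is a projection
\[\pr\colon\omega^\kappa=\Sym^{k_1-k_2}\omega\otimes{\det}^{k_2}\omega\longrightarrow\fF^\kappa .\]

Let $\fY_\Kli$ be $\fX_\Kli$ minus the boundary. Fiore \cite[Theorem A]{Fiore} attached to each continuous multiplicative function $\phi$ on $\Zp$ an operator $\vartheta^\phi\colon\fF^{(k_1,k_2)}\to\fF^{(k_1+2\phi,k_2)}$ over $\fY_\Kli$; the function $\phi(x)=x$ gives $\vartheta$. He then showed that $\vartheta$ twists the Galois representation of a classical eigenclass $f$ in $H^0$ or $H^1$, \emph{assuming} that $\vartheta f\neq0$ \cite[Theorem B]{Fiore}. His construction uses Serre--Tate theory and does not reach the boundary, and the assumption is not verified there for any class.

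\subsection{Our main results}
Let $p$ be any prime and let $1\le r\le g$. Over a toroidal compactification of the Siegel variety of genus $g$, with boundary $D$, let $\Ig_r$ classify the embeddings of $\mupi^r$ in the semi-abelian scheme. Let $\Lambda$ be the module of symmetric $r\times r$ matrices over $\Zp$. Its dual $\Lambda^\vee$ consists of the half-integral symmetric matrices. A closed subgroup $B\le\GL_r(\Zp)$, a character $\chi\colon B\to R^\times$ and an algebraic representation $\lambda$ of $\GL_g$ define a sheaf $\fF^{\chi,\lambda}$ on $\fX_B=\Ig_r/B$ (see \S\ref{igusa}).

\begin{theoremIntro}\label{A}
The formal torus $\mupi\otimes\Lambda$, of dimension $r(r+1)/2$, acts on the whole of $\Ig_r$, boundary included. All the bundles $\omega^\lambda$ and $\omega^\lambda(-D)$ are equivariant. Let $\psi\colon B\to R^\times$ be a continuous character. Each continuous $\phi\colon\Lambda^\vee\to R$ with $\phi(b^tTb)=\psi(b)\phi(T)$ for $b\in B$ induces an operator
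\[\vartheta^\phi\colon\fF^{\chi,\lambda}\longrightarrow\fF^{\chi\psi,\lambda}\]
over $\fX_B$. It preserves cuspidality, and it multiplies the Fourier--Jacobi coefficient of index $T$ by $\phi(T)$. A prime-to-$p$ Hecke operator $T_w$ of similitude $d$ satisfies $T_w\vartheta^\phi=\vartheta^{\phi(d\,\cdot)}T_w$.
\end{theoremIntro}

Fiore's theorem is the case $g=2$, $r=1$, $\lambda=\det^{k_2}$, restricted to $\fY_\Kli$. Proposition \ref{other} transfers the action to other Shimura varieties. We do not treat the non-multiplicative formal groups of \cite{GHH}.

The behaviour at the boundary lets us decide when $\vartheta f\ne0$. Let $g=2$, and let $E/\QQ_p$ be finite. Write $H^1_!(\omega^\kappa)$ for the image of $H^1(X_E,\omega^\kappa(-D))$ in $H^1(X_E,\omega^\kappa)$. Let $c\in H^1(X,\Omega^1(\log D))=H^1(X,\omega^{(2,0)})$ be the Chern class of $\det\omega$.

\begin{theoremIntro}\label{B}
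Let $\kappa=(k_1,k_2)\in\ZZ^2$ with $k_1\ge k_2$. Let $\phi\colon\Zp\to\OO_E$ be continuous, multiplicative and non-zero. Consider
\[\vartheta^\phi\circ\pr\colon H^i(X_E,\omega^\kappa)\longrightarrow H^i(\fY_\Kli,\fF^{(k_1+2\phi,k_2)})[1/p].\]
\begin{enumerate}[(a)]
\item If $i=0$ and $\kappa\neq(0,0)$, this map is injective.
\item If $i=1$, $k_2\le1$ and $\kappa\ne(2,0)$, it is injective on $H^1_!(\omega^\kappa)$. If $\kappa=(2,0)$, an interior class is in the kernel exactly when it lies in $H^0(X_E,\OO)\,c$.
\item If $i=1$, $k_2\ge3$ and $\phi(x)=x$, it vanishes on $H^1_!(\omega^\kappa)$.
\end{enumerate}
\end{theoremIntro}

Part (b) covers all the weights $(r_1+3,1-r_2)$, $r_1\ge r_2\ge0$, in which discrete series contribute to $H^1$. In (a) and (b) the cyclotomic twist is therefore realised unconditionally (Theorem \ref{galois}). Some exception is necessary, because $c$ is a non-zero eigenclass with $\vartheta\pr(c)=0$. For $\phi=1$, part (b) embeds interior cohomology in $p$-adic cohomology with no ordinarity or slope condition; compare \cite[\S3]{LPSZ} for the ordinary part. In degree one, we do not settle the weights with $k_2=2$, nor the classes that are not interior.

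For Theorem \ref{A} we reverse the order of \cite{Howe,Fiore}. We first define vector fields, using a partial unit-root splitting as in \cite{LPSZ}. We then integrate them, checking integrality in Serre--Tate coordinates as in \cite{EFMV}.

For Theorem \ref{B}(b) we show that a class is determined by its Fourier--Jacobi coefficients of index prime to $p$, up to multiples of $c$. If these vanish, the class has primitives along closed orbits of the Jacobi group. A spectral gap bounds the primitives uniformly, and equidistribution of the orbits then gives a global primitive. This passage to the limit is modelled on the method of Burger--Sarnak \cite{BS} and Harris--Li \cite{HL}. A different Fourier expansion principle in higher degree, for powers of the Tate curve, is proved in \cite{Kallal}.

\subsection{Outline}
Sections \ref{prelim} and \ref{setting} collect preliminaries and set up the towers. Theorem \ref{A} is proved in Sections \ref{construct} and \ref{hecke}, and Theorem \ref{B} in Section \ref{kernel}. Section \ref{appl} gives the consequence for Galois representations.

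\section{Preliminaries and conventions}\label{prelim}

\subsection{Actions by formal tori}
Let $\Lambda$ be a free $\Zp$-module with basis $\xi_1,\dots,\xi_s$.

\begin{lemma}\label{mahler}
Let $M$ be a $p$-adically complete torsion-free $\Zp$-module, with commuting endomorphisms $\vartheta_\xi$ depending linearly on $\xi\in\Lambda$. Suppose that all the operators $\binom{\vartheta_{\xi_i}}{n}$ preserve $M$. Then there is a unique continuous action $\phi\mapsto\vartheta^\phi$ of $\Cont(\Lambda^\vee,\Zp)$ on $M$ in which the linear function $\xi$ acts as $\vartheta_\xi$. If $M$ is a ring and the $\vartheta_\xi$ are derivations, this action comes from an action of $\mupi\otimes\Lambda$ on $\operatorname{Spf}M$. The same holds for modules over such a ring with compatible derivations.
\end{lemma}
\begin{proof}
The first assertion is Mahler's theorem. The coaction is
\[m\longmapsto\sum_{n_1,\dots,n_s}\ \prod_i\binom{\vartheta_{\xi_i}}{n_i}(t_i-1)^{n_i}\,m .\]
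After inverting $p$ it equals $\exp(\sum\vartheta_{\xi_i}\log t_i)$, so it is multiplicative and coassociative.
\end{proof}

For a $p$-adically complete ring $R$, we obtain an action of $\Cont(\Lambda^\vee,R)$ on $M\hat\otimes R$. By continuity, an intertwining relation for the $\vartheta_\xi$ implies the corresponding relation for all $\vartheta^\phi$.

\begin{lemma}\label{dense}
Let $\mathfrak S$ be a smooth formal scheme over $\Zp$ or $W(\Fbar)$. Let $\fJ$ be an inverse limit of affine \'etale formal $\mathfrak S$-schemes, all finite over a dense open $U\subset\mathfrak S$. Let $s$ be a local section of a vector bundle on $\fJ$. Suppose that, at each $\Fbar$-point of $\fJ$ above $U$, the expansion of $s$ over the completed local ring of $\mathfrak S$ is divisible by $p^k$. Then $s$ is divisible by $p^k$.
\end{lemma}
\begin{proof}
By induction we may take $k=1$. Since $\OO_\fJ/p$ is flat over $\OO_{\mathfrak S}/p$, its restriction to $U$ is injective. Above $U$, the special fibre of $\fJ$ is reduced and integral over that of $U$. Hence its $\Fbar$-points are dense.
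\end{proof}

\subsection{The Jacobi group}\label{jacobi}
This subsection is used only in Section \ref{kernel}. Let $G=\Sp_4(\RR)$. Write the points of the Siegel space $\mathbb H_2$ as $\Omega=\left(\begin{smallmatrix}\tau_1&z\\z&\tau\end{smallmatrix}\right)$, and put $t(\Omega)=\im\tau_1-(\im z)^2/\im\tau$. Let $G_1,G_2$ be the commuting copies of $\SL_2(\RR)$ attached to $\tau_1,\tau$. Let $J$ be the Jacobi group of the cusp $\tau_1\to i\infty$. It is the semidirect product of $G_2$ and a Heisenberg group whose centre translates $\tau_1$. Let $\delta_t=\operatorname{diag}(t^{1/2},t^{-1/2})\in G_1$, so that $J\delta_t$ maps onto $\{t(\Omega)=t\}$.

Identify $\Lie(G)_\CC$ with the symmetrised quadratic elements of the Weyl algebra on $\ba_1,\ba_2,\ba_1^*,\ba_2^*$, where $[\ba_i,\ba_j^*]=\delta_{ij}$. In a unitary representation, $*$ becomes the adjoint. Put
\begin{gather*}
\sH_i=\ba_i^*\ba_i+\tfrac12,\quad \sE=\ba_1^*\ba_2,\quad \sL=\tfrac12\ba_1^2,\quad \sM=\ba_1\ba_2,\quad \sX=\tfrac12\ba_2^2,\\
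\sY=\sM+\sE,\qquad \sZ=(\ba_1+\ba_1^*)^2=2(\sL+\sH_1+\sL^*).
\end{gather*}
A \emph{weight} is a pair of eigenvalues of $(\sH_1,\sH_2)$. The complexified Lie algebra of $G_1$ is spanned by $\sL,\sH_1,\sL^*$. That of $J$ is spanned by $\sX,\sH_2,\sX^*,\sY,\sY^*$ and its central element $\sZ$. We have
\begin{equation}\label{brackets}
[\sL,\sL^*]=\sH_1,\quad[\sX,\sX^*]=\sH_2,\quad[\sY,\sY^*]=\sZ,\quad[\sX,\sY]=0,\quad[\sX,\sY^*]=\sY .
\end{equation}
Equations involving non-smooth vectors are meant in the sense of distributions.

In a unitary representation of $J$ with $\ker\sZ=0$, the operator $\sX'=\sX-\sY^2/2\sZ$ commutes with the Heisenberg group. By the Stone--von Neumann theorem (see \cite{BeS}), the part on which $\pm\sZ>0$ is a tensor product $\mathcal F\otimes\sigma_\pm$. Here $\sigma_\pm$ is a unitary representation of the double cover of $G_2$ with lowering operator $\sX'$. The Fock space $\mathcal F$ has an orthonormal basis $\varepsilon_n$ ($n\ge0$) of $\sH_2$-weights $\pm(n+\frac12)$. The operator $|\sZ|^{-1/2}\sY$ sends $\varepsilon_n$ to $\sqrt n\,\varepsilon_{n-1}$ if $\sZ>0$, and to $\sqrt{n+1}\,\varepsilon_{n+1}$ if $\sZ<0$. For $v\in\sigma_\pm$ of weight $l$,
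\begin{equation}\label{lower}
\|\sX'v\|^2\ge-l\|v\|^2,\qquad \sX'^*\sX'v=\bigl(\Delta+\tfrac14l(l-2)\bigr)v,
\end{equation}
where $\Delta$ is the Casimir operator. The same formulas hold for $\sX$ in a unitary representation of $G_2$.

Let $\Gamma\subset G$ be a congruence subgroup, and let $L^2_0\subset L^2(\Gamma\backslash G)$ be the functions of mean zero. Let $\mu_t$ be the $J$-invariant probability measure on the closed orbit $\Gamma\backslash\Gamma J\delta_t$. We use three known results.

\begin{enumerate}[(F1)]
\item A non-compact closed subgroup of $G$ fixes no non-zero vector of $L_0^2$ \cite{HM}. In particular $\ker\sZ=0$ on $L^2_0$.
\item As $t\to0$, $\mu_t$ tends to the Haar measure on compactly supported continuous functions. For each compact orbit of the Heisenberg group, this is the equidistribution of expanding horospheres \cite[Proposition 2.2.1]{KM}. One then integrates over $G_2$.
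\item On any congruence subgroup of $\SL_2(\ZZ)$, the Laplacian of weight $\frac12$ with the theta multiplier has no spectrum in $(\frac3{16},\frac{15}{64})$; see \cite{Sarnak}. Indeed, the continuous spectrum starts at $\frac14$, and residual forms and unary theta series have eigenvalue $\frac3{16}$. Any other eigenvalue $\frac14+s^2$ gives a cuspidal eigenvalue $\frac14+4s^2$ in weight $0$ by \cite{Wald}. The latter is at least $\frac3{16}$ by \cite{Selberg}.
\end{enumerate}

\begin{lemma}\label{weightone}
Let $w\in L^2_0$ have $\sH_2$-weight $k\le1$ and satisfy $\sX w=0$. Then $\sY w=0$. If $k\le0$, then $w=0$.
\end{lemma}
\begin{proof}
For $k<0$ use \eqref{lower}. For $k=0$, the vector $w$ is fixed by $G_2$, and (F1) applies.

Let $k=1$. Applying spectral projections, we may assume that $\sZ$ has one sign and that $\Delta$ is bounded on $\sigma_\pm$. Write $w=\sum\varepsilon_n\otimes w_n$. The equation $\sX w=0$ gives
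\begin{align*}
2\sX'w_n&=-\sqrt{(n+1)(n+2)}\,w_{n+2},&&w_n\text{ of weight }\tfrac12-n,&&\text{if }\sZ>0,\\
2\sX'w_{n+2}&=\sqrt{(n+1)(n+2)}\,w_n,&&w_n\text{ of weight }\tfrac32+n,&&\text{if }\sZ<0.
\end{align*}
By \eqref{lower}, we get respectively
\begin{align*}
(n+1)(n+2)\|w_{n+2}\|^2&=(n^2+n+O(1))\|w_n\|^2,\\
(n^2+5n+O(1))\|w_{n+2}\|^2&=(n+1)(n+2)\|w_n\|^2 .
\end{align*}
In both cases $\|w_{n+2}\|^2=(1-2/n+O(n^{-2}))\|w_n\|^2$. Moreover $w_n\ne0$ implies $w_{n+2}\ne0$, unless $\sZ>0$ and $n=0$. Any other non-zero component would thus force $\|w_n\|^2\gg1/n$ along a progression, contradicting $\sum\|w_n\|^2<\infty$. Hence $w\in\varepsilon_0\otimes\sigma_+=\ker\sY$.
\end{proof}

\section{The $\GSp_{2g}$ setting}\label{setting}

\subsection{Siegel varieties}
Our reference is \cite{FC}. Let $X/\Zp$ be a smooth projective toroidal compactification of the Siegel variety $Y$ of genus $g$ and neat level prime to $p$. Let $D=X\setminus Y$, and let $\fX,\fY$ be the $p$-adic completions. Let $A\to X$ be the semi-abelian scheme and $\omega$ its sheaf of invariant differentials. A representation $\lambda$ of $\GL_g$ on a finite free $\Zp$-module gives a bundle $\omega^\lambda$.

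Over $Y$, the bundle $\HH=H^1_{\mathrm{dR}}(A)$ has a connection $\nabla$ and a horizontal symplectic form for which $\omega$ is Lagrangian. The map $\KS(ww')=\langle w',\nabla w\rangle$ extends to an isomorphism $\Sym^2\omega\cong\Omega^1_X(\log D)$. Thus logarithmic vector fields are the same as symmetric bilinear forms on $\omega$.

\subsection{Igusa towers and weights}\label{igusa}
Closed embeddings $\mu_{p^n}^r\hookrightarrow A$ are classified by an affine \'etale formal $\fX$-scheme; see \cite[Lemma 9.1.1.1]{Pilloni} for the Klingen case. Indeed, modulo $p$, homomorphisms from $\mu_{p^n}^r$ factor through the finite flat group $\ker F^n$, so they form an affine scheme of finite presentation. This scheme is \'etale by the rigidity of groups of multiplicative type, and the embeddings form an open and closed part of it. It is finite wherever the $p$-rank is constant.

Let $\Ig_r$ be the limit over $n$, with universal embedding $\iota\colon\mupi^r\hookrightarrow A$. Its image in $\fX$ is the locus of $p$-rank $\ge r$. Define $e_1,\dots,e_r\colon\omega\to\OO$ by $\iota^*w=\sum e_i(w)\,dt_i/t_i$.

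Let $B\le\GL_r(\Zp)$ be closed, and let $\chi\colon B\to R^\times$ be a continuous character, with $R$ a $p$-adically complete ring. The sheaf $\fF^{\chi,\lambda}$ on $\fX_B=\Ig_r/B$ consists of the sections $s$ of $\omega^\lambda\hat\otimes R$ on $\Ig_r$ with $s(\iota b)=\chi(b)s(\iota)$. We write $\fY_B$ for the part of $\fX_B$ above $\fY$.

For $g=2$, $r=1$ and $B=\Zp^\times$, we have $\fX_B=\fX_\Kli$ and $\fF^{(k_1,k_2)}=\fF^{k_1-k_2,\det^{k_2}}$. The projection $\pr$ is $e_1^{k_1-k_2}$.

\subsection{Local coordinates}\label{coordinates}
Along a boundary stratum where $A$ has toric part $\mathbb T$, the variety $X$ is formally a torus embedding of a torsor $\Xi\to\mathcal C$. Up to an index prime to $p$, the cocharacters of the structure torus are the symmetric tensors in $X_*(\mathbb T)^{\otimes2}$. The formal group of $A$ is that of the Raynaud extension, which is defined over $\mathcal C$. Under $\KS$, the invariant vector field on $\Xi$ attached to a tensor corresponds to its image in $\Lie(\mathbb T)^{\otimes2}\subset\Lie(A)^{\otimes2}$ \cite[III.9, IV.5--6]{FC}. This fixes our sign for $\langle\ ,\ \rangle$.

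An embedding $\iota\colon\mupi^r\hookrightarrow\mathbb T$ lifts this chart to $\Ig_r$. The \emph{Fourier--Jacobi coefficients} of a section are its components for the characters of the structure torus. The \emph{index} of a component is the pullback of its character along $\iota$, an element of $\Lambda^\vee$.

Now let $x$ be an ordinary $\Fbar$-point of $\Ig_r$ away from $D$. Extend $\iota$ to a trivialisation of the whole formal group, and let $\omega_1,\dots,\omega_g$ be the resulting canonical basis of $\omega$. By \cite[\S\S2--4]{KatzST}, the completed local ring is $W(\Fbar)[[q_{ij}-1]]$ with $q_{ij}=q_{ji}$. Moreover the unit-root part of $\HH$ has a horizontal basis $u_1,\dots,u_g$ such that
\begin{equation}\label{ST}
\langle\omega_i,u_j\rangle=\delta_{ij},\qquad\nabla\omega_i=\sum_ju_j\otimes d\log q_{ij},
\end{equation}
after inverting all the $q_{ij}$ if the sign convention requires it.

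\section{Constructing the theta operators}\label{construct}

\subsection{The derivations}
For $\xi\in\Lambda$, let $\vartheta_\xi$ be the logarithmic vector field on $\Ig_r$ corresponding to the bilinear form $\sum_{i,j}\xi_{ij}\,e_i\otimes e_j$. We first lift it to $\omega$.

Above $\fY$, the map of Dieudonn\'e crystals induced by $\iota$ extends each $e_i$ to a horizontal map $\HH\to\OO$ \cite{BBM}. Write this map as $\langle\,\cdot\,,u_i\rangle$. At an ordinary point it kills the unit-root part, so $u_i$ agrees with the section in \eqref{ST}. For a section $w$ of $\omega$ put
\begin{equation}\label{lift}
\vartheta_\xi w=\nabla_{\vartheta_\xi}w-\sum_{i,j}\xi_{ij}\,e_i(w)\,u_j .
\end{equation}
By the definition of the vector field, this section is orthogonal to $\omega$. Hence it lies in $\omega$. At an ordinary point, \eqref{ST} gives
\begin{equation}\label{local}
\vartheta_\xi=\sum_{i\le j\le r}\xi_{ij}\,q_{ij}\frac{\partial}{\partial q_{ij}},\qquad\vartheta_\xi\omega_i=0\quad(1\le i\le g).
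\end{equation}

\begin{lemma}
The operator \eqref{lift} extends to the whole of $\Ig_r$.
\end{lemma}
\begin{proof}
Over the ordinary locus of $\fX$, boundary included, $\omega$ has a connection for which the canonical bases are horizontal. By \eqref{local} and Lemma \ref{dense}, its contraction with $\vartheta_\xi$ agrees with \eqref{lift} where both are defined. So we have a lift of $\vartheta_\xi$ outside the non-ordinary part of $D$.

The boundary strata are fibred smoothly over Siegel varieties of lower genus, whose ordinary loci are dense. Hence the non-ordinary part of $D$ has codimension $\ge2$ in the special fibre. The lifts of $\vartheta_\xi$ form a torsor under $\mathcal End(\omega)$. Modulo $p^n$, every finite level of the tower is Cohen--Macaulay, so a section of this torsor extends uniquely across codimension two. Pass to the limit.
\end{proof}

A lift to $\omega$ is an invariant vector field on its frame bundle. Therefore $\vartheta_\xi$ acts on every $\omega^\lambda$. Being logarithmic, it also acts on $\omega^\lambda(-D)$.

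\subsection{Defining the action}
\begin{theorem}\label{action}
The $\vartheta_\xi$ are the derivatives of a unique action of $\mupi\otimes\Lambda$ on $\Ig_r$ and on the bundles $\omega^\lambda$ and $\omega^\lambda(-D)$. For $\phi\in\Cont(\Lambda^\vee,R)$, the operator $\vartheta^\phi$ multiplies each Fourier--Jacobi coefficient of index $T$ by $\phi(T)$. This formula also holds for the Laurent expansions of sections defined only above $\fY$.
\end{theorem}
\begin{proof}
By \eqref{local}, the $\vartheta_\xi$ commute at each ordinary point away from $D$. At such a point, the binomial operators for the standard basis of $\Lambda$ act on the coefficients in the canonical basis as
\[\binom{q_{ij}\,\partial/\partial q_{ij}}{n}=\frac{q_{ij}^n}{n!}\,\frac{\partial^n}{\partial q_{ij}^n}.\]
These operators preserve $W(\Fbar)[[q_{ij}-1]]$. Apply Lemma \ref{dense}, with $U$ the ordinary locus of $\fY$. It shows that commutativity and integrality hold on every affine open of $\Ig_r$, for each of our bundles. Lemma \ref{mahler} now gives the action.

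On a boundary chart, $\vartheta_\xi$ is the invariant vector field attached to $\iota_*\xi$, by \S\ref{coordinates}. It kills the canonical bases of $\omega$ over the ordinary locus, and these are pulled back from $\mathcal C$. So $\vartheta_\xi$ multiplies a coefficient of index $T$ by $\tr(T\xi)$. The formula for $\vartheta^\phi$ follows by continuity.
\end{proof}

\begin{remark}
Let $g=2$ and $r=1$. In \cite{Fiore}, $\zeta\in\mupi$ acts by adding the Kummer extension of $\zeta$ to $A[p^\infty]$. At an ordinary point this multiplies $q_{11}$ by $\zeta^{\pm1}$. It fixes $q_{12}$, $q_{22}$ and the canonical trivialisations of the graded pieces of $\omega$. By Lemma \ref{dense}, our action extends his, up to the convention $\zeta\leftrightarrow\zeta^{-1}$.
\end{remark}

\begin{proposition}\label{other}
Let $S$ be smooth over $W(\Fbar)$, with a relative normal crossings divisor $D_S$. Let $j\colon S\to X$ satisfy $j^{-1}(D)\subset D_S$, and suppose that $T_S(-\log D_S)$ is a subbundle of $j^*T_X(-\log D)$. Let $\fJ$ be a connected component of $j^*\Ig_r$. Let $\Lambda_\fJ$ consist of the $\xi$ for which $\vartheta_\xi$ lies in this subbundle over $\fJ$. Then the action of $\mupi\otimes\Lambda_\fJ$ lifts to $\fJ$ and to all the bundles $j^*\omega^\lambda$.
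\end{proposition}
\begin{proof}
For $\xi\in\Lambda_\fJ$, the field $\vartheta_\xi$ defines derivations of $\OO_\fJ$ and of $j^*\omega^\lambda$. Away from $D_S$ the map $j$ is unramified, so the completed local rings of $S$ are flat quotients of those of $X$. By Theorem \ref{action} and continuity, the derivations commute and have integral binomials over these rings. Apply Lemmas \ref{dense} and \ref{mahler}, with $U$ a dense open set that avoids $D_S$ and has locally constant $p$-rank.
\end{proof}

Suppose that $S$ is a compactified Shimura variety of PEL or Hodge type with hyperspecial level. The hypothesis is then the logarithmic Kodaira--Spencer isomorphism; see \cite[Theorem 6.4.1.1]{Lan} and \cite{Ortiz}. In this case $\Lambda_\fJ$ contains every $\xi$ for which the horizontal endomorphism $\sum\xi_{ij}e_i(\cdot)u_j$ of $\HH$ kills the Hodge tensors.

\section{Interaction with weight and Hecke operators}\label{hecke}

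\subsection{The effect on weights}
For $b\in\GL_r(\Zp)$, put $(R_bs)(\iota)=s(\iota b)$.

\begin{proposition}\label{weights}
We have $R_b\vartheta^\phi=\vartheta^{\phi_b}R_b$, where $\phi_b(T)=\phi(b^tTb)$. In particular, if $\phi_b=\psi(b)\phi$ for all $b\in B$, then $\vartheta^\phi$ maps $\fF^{\chi,\lambda}$ to $\fF^{\chi\psi,\lambda}$.
\end{proposition}
\begin{proof}
Replacing $\iota$ by $\iota b$ replaces $e_j$ by $\sum_ie_ib_{ij}$, and likewise for $u_j$. Hence $R_b\vartheta_\xi=\vartheta_{b\xi b^t}R_b$. This is the assertion for linear $\phi$, which suffices.
\end{proof}

\subsection{The effect on Hecke eigenvalues}
A prime-to-$p$ Hecke correspondence of similitude $d$ classifies isogenies $h\colon A\to A'$ that multiply the polarisation by $d$. It lifts to $\Ig_r$ by setting $\iota'=h\iota$. With $\pi_1,\pi_2$ its two projections, $T_w=\tr(\pi_1)\circ h^*\circ\pi_2^*$.

\begin{proposition}\label{commute}
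On the cohomology of $\fF^{\chi,\lambda}$ over $\fY_B$ or $\fX_B$, we have $T_w\vartheta^\phi=\vartheta^{\phi(d\,\cdot)}T_w$.
\end{proposition}
\begin{proof}
The isomorphism $h^*\colon\HH'\to\HH$ is horizontal and multiplies the pairing by $d$. It satisfies $e_ih^*=e_i'$, and hence $h^*u_i'=du_i$. So $\KS(h^*w\,h^*w')=d\KS'(ww')$. It follows that $\vartheta'_\xi=d\vartheta_\xi$ on the correspondence, both on functions and in \eqref{lift}. Derivations commute with the trace of a finite \'etale map, which proves the relation over $\fY_B$.

On a toroidal compactification of the correspondence, $R^i\pi_{1*}\OO=0$ for $i>0$. So $T_w$ is again induced by pullback and trace maps of sheaves. Their commutation with $\vartheta^\phi$ can be checked away from the boundary.
\end{proof}

Theorem \ref{action} and Propositions \ref{weights} and \ref{commute} prove Theorem \ref{A}.

\section{The kernel on classical cohomology}\label{kernel}

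From now on $g=2$ and $r=1$. Using pullback and trace, we may shrink the level, enlarge $E$, and pass to a geometrically connected component. We fix $E\hookrightarrow\CC$, and assume that $Y(\CC)=\Gamma\backslash\mathbb H_2$ with $\Gamma=\Gamma(N)$, $N\ge3$ and $p\nmid N$. We work over $\OO_E$, and write $\mathbf e(x)=e^{2\pi ix}$.

\subsection{Fourier--Jacobi coefficients of cohomology classes}
Let $\pi\colon X\to X^*$ be the map to the minimal compactification. Let $C\subset X^*$ be the boundary curve $\tau_1\to i\infty$, and let $\nu\colon\bar C\to X^*$ be the map from the compactified modular curve. Along $C$ the toric part of $A$ is $\mathbb G_m$, which gives a canonical $\iota$. For this $\iota$, the projection $\pr$ sends a vector-valued form $s$ to its coefficient $s_0$ on $\omega_1^{k_1-k_2}(\omega_1\wedge\omega_2)^{k_2}$.

For $m\in\frac1N\ZZ$, the coefficient $\FJ_m(s)$ of $\mathbf e(m\tau_1)$ in $s_0$ is a section of a line bundle on an elliptic curve over $C$. The degree of this bundle has the sign of $m$. For $m\ne0$, let $\mathcal J_m$ be the sheaf on $\bar C$ of such sections whose expansions at the cusps involve only semi-positive matrices. This is the sheaf of Jacobi forms of weight $k_2$ and index $m$. It is zero for $m<0$. For $m>0$ it is a vector bundle whose formation commutes with base change: at a cusp, a basis is given by the usual theta series times powers of $q$.

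Let $f\in H^1_!(\omega^\kappa)$. We have $R^1\pi_*\omega^\kappa(-D)=0$ by \cite[Theorem 1.1]{LS}. So $f$ is represented by a \v Cech cocycle $(f_{ab})$ of $\pi_*\omega^\kappa(-D)[1/p]$ on a finite affine cover $(U_a)$ of $X^*$. By Koecher's principle, $\FJ_m(f_{ab})$ is a cocycle of $\mathcal J_m$. We denote its class by $\FJ_m(f)\in H^1(\bar C_E,\mathcal J_m)$. For $f\in H^0(X_E,\omega^\kappa)$, we have the usual $\FJ_m(f)\in H^0(\bar C_E,\mathcal J_m)$.

\begin{proposition}\label{padic}
Let $f$ be as above, of degree $0$ or $1$. If $\vartheta^\phi\pr(f)=0$ over $\fY_\Kli$, then $\FJ_m(f)=0$ for all $m$ prime to $p$.
\end{proposition}
\begin{proof}
Let $U\subset X^*$ be affine, and let $s$ be a section of some $\fF^{(k,k_2)}$ over the part of $\fY_\Kli$ above $U$. We claim that $\FJ_m(s)$ lies in the $p$-adic completion of $\mathcal J_m(\nu^{-1}U)$. Only the condition at the cusps needs checking.

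Modulo $p^n$, the section $s$ comes from a finite level of the tower and has a pole of finite order along $D$. Let $\sum a(T)q^T$ be its expansion at a zero-dimensional cusp in $U$. It is invariant under a finite-index subgroup of $\SL_2(\ZZ)$. Also $\tr(Ty)$ is bounded below on its support, for some $y>0$. If $T$ is not semi-positive, then $\tr(Ty)$ is unbounded below along its orbit, so $a(T)=0$. This is Koecher's argument, and it proves the claim.

Now let $f$ have degree one. Multiplying by a power of $p$, we may assume that $(f_{ab})$ is integral and that $(\vartheta^\phi\pr f_{ab})$ has trivial class. Since \v Cech $H^1$ injects into $H^1$, this cocycle is a coboundary on the same cover. By the claim and Theorem \ref{action}, $\phi(m)\FJ_m(f_{ab})$ is a coboundary on the $p$-adic completion of $\bar C$. Formal GAGA gives $\phi(m)\FJ_m(f)=0$. In degree zero this equality is immediate. Finally, $\phi$ does not vanish on $\Zp^\times$.
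\end{proof}

Parts (a) and (b) of Theorem \ref{B} will follow from the next result, together with Proposition \ref{chern}.

\begin{theorem}[Expansion principle]\label{principle}
Suppose that $\FJ_m(f)=0$ for all $m$ prime to $p$.
\begin{enumerate}[(a)]
\item If $f\in H^0(X_\CC,\omega^\kappa)$, then $f=0$ or $\kappa=(0,0)$.
\item If $f\in H^1_!(\omega^\kappa)$ and $k_2\le1$, then $f=0$, or $\kappa=(2,0)$ and $f$ is a multiple of $c$.
\end{enumerate}
\end{theorem}

The proof occupies \S\S\ref{dolbeault}--\ref{conclusion}, where we work over $\CC$.

\subsection{Dolbeault representatives}\label{dolbeault}
A section $s$ of $\omega^\kappa$ on $Y$ is the same as a function on $\Gamma\backslash G$ of weight $\kappa$ killed by $\sE$. On each $J\delta_t$, this function is $s_0$ times a scalar automorphy factor.

A $(0,1)$-form $\alpha$ with values in $\omega^\kappa$ is determined by three functions $\alpha_\sL,\alpha_\sM,\alpha_\sX$, which equal $\sL s,\sM s,\sX s$ when $\alpha=\db s$. We put $\alpha_\sY=\alpha_\sM$. If $\alpha$ is closed, then $\sX\alpha_\sL=\sL\alpha_\sX$. Let $\alpha_0$ be the scalar form $\pr\alpha$ on $\mathbb H_2$. Since $\sX,\sY\in\Lie(J)_\CC$, a scalar solution of $\db u=\alpha_0$ gives on each $J\delta_t$ a function of $\sH_2$-weight $k_2$ with $\sX u=\alpha_\sX$ and $\sY u=\alpha_\sY$.

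Let $(f_{ab})$ be as above. A partition of unity gives smooth sections $s_a$ of $\omega^\kappa(-D)$ on $\pi^{-1}U_a$ with $s_b-s_a=f_{ab}$. The forms $\db s_a$ glue to a form $\alpha$ on $X$, which represents $f$ up to sign. Invariant frames have logarithmic growth along $D$, whereas $\alpha$ vanishes there. Hence the components of $\alpha$ and all their derivatives are bounded on $\Gamma\backslash G$ \cite{Mumford,Harris}. In the same way, $s_a$ is bounded above compact subsets of $U_a$.

Let $\eta$ be the $L^2$-harmonic projection of $\alpha$. The metric is complete, so $\alpha-\eta$ is an $L^2$-limit of forms $\db s$ with $s$ compactly supported. Let $\beta$ be a smooth closed $(0,2)$-form on $X$ with values in $(\omega^\kappa)^\vee\otimes\Omega^3_X$. It is also bounded, and therefore
\begin{equation}\label{serre}
\int\alpha\wedge\beta=\int\eta\wedge\beta .
\end{equation}
By Serre duality, $\eta=0$ implies $f=0$.

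Let $\eta_c$ be the invariant Chern form of $\det\omega$. It differs from a smooth representative of $c$ by $\db$ of a form of logarithmic growth \cite{Mumford}. Suppose that $\eta$ is the image of $\eta_c\otimes h$ under a map of automorphic bundles, with $h$ a holomorphic modular form. Then \eqref{serre} shows that $f$ is the corresponding product $c\cup h$, up to a scalar.

\subsection{Primitives on Jacobi orbits}
A subscript $m$ denotes the Fourier component of frequency $m$ for real translations of $\tau_1$. On this component of $L^2(\mu_t)$, the operator $\sZ$ is a scalar $\zeta$, which is a positive multiple of $mt$.

\begin{lemma}\label{exist}
Let $k_2\le1$ and $m\ne0$, and suppose that $\FJ_m(f)=0$. Then for every $t>0$ there is $u_m\in L^2(\mu_t)$, of frequency $m$ and $\sH_2$-weight $k_2$, with $\sX u_m=\alpha_{\sX,m}$ and $\sY u_m=\alpha_{\sY,m}$.
\end{lemma}
\begin{proof}
Write $\FJ_m(f_{ab})=\psi_b-\psi_a$ with $\psi_a\in\mathcal J_m(\nu^{-1}U_a)$. Choose compact sets $K_a\subset\nu^{-1}U_a$ whose interiors cover $\bar C(\CC)$. If $t(\Omega)\to\infty$ and $\tau\to x\in\bar C$, then $\Omega\to\nu(x)$ in $X^*$. At a cusp, this holds because $\im\Omega$ is at least $\min(t,\im\tau)$ on non-zero integer vectors. So, for large $t_0$, the set $\{\tau\in K_a,\ t\ge t_0\}$ maps into a compact subset of $U_a$.

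On these sets, the functions $(s_a)_{0,m}-\psi_a\mathbf e(m\tau_1)$ glue to a solution $u_m$ of $\db u_m=\alpha_{0,m}$ on $\{t\ge t_0\}$. The first term is bounded in the invariant norm. For the second, use the theta decomposition $\psi_a=\sum h_\rho(\tau)\theta_\rho(\tau,z)$. Its squared norm for $\mu_{t_0}$ is a multiple of
\[\int_{K_a}\sum_\rho|h_\rho(\tau)|^2\,y^{k_2-5/2}\,dx\,dy,\qquad\tau=x+iy.\]
The $h_\rho$ are bounded at the cusps and $k_2\le1$, so this integral converges. Thus $u_m\in L^2(\mu_{t_0})$.

Extend $u_m\mathbf e(-m\tau_1)$ to $t>0$ by integrating the $d\bar\tau_1$-component of the equation in the variable $\im\tau_1$. The form $\mathbf e(-m\tau_1)(\db u_m-\alpha_{0,m})$ is closed, is invariant under real translations of $\tau_1$, and has no $d\bar\tau_1$-component. It is therefore independent of $\tau_1$, and so it vanishes. For $j\in J$, the value $u_m(j\delta_t)$ is a constant multiple of $u_m(j\delta_{t_0})$ plus an integral of a bounded function between $t$ and $t_0$. Hence $u_m\in L^2(\mu_t)$.
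\end{proof}

\begin{lemma}\label{bound}
In Lemma \ref{exist}, one can choose $u_m$ so that, in $L^2(\mu_t)$,
\[\|\sZ u_m\|\le C_0\bigl(\|\sZ\alpha_{\sX,m}\|+\|\sY\alpha_{\sY,m}\|+\|\sZ\alpha_{\sY,m}\|+\|\alpha_{\sY,m}\|\bigr),\]
with $C_0$ independent of $m$ and $t$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\ker\sY$; it is zero if $m<0$. The Fock model gives
\[|\zeta|\,\|(1-\Pi)u_m\|\le|\zeta|^{1/2}\|\alpha_{\sY,m}\|\le(1+|\zeta|)\|\alpha_{\sY,m}\|.\]
Let $m>0$. The operator $\sX'$ commutes with $\Pi$ and equals $\sX$ on $\ker\sY$. Therefore
\[\sX\Pi u_m=\Pi\bigl(\alpha_{\sX,m}-\sY\alpha_{\sY,m}/2\zeta\bigr).\]
By the theta decomposition, the weight $k_2$ part of $\ker\sY$ is a space of square-integrable vector-valued forms of weight $k_2-\frac12$ on the upper half-plane. Their components have the theta multiplier on a congruence subgroup, and $\sX$ is the Maass lowering operator.

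If $k_2\le0$, then $\sX^*\sX\ge\frac12$ on this space by \eqref{lower}. If $k_2=1$, then $\|\sX v\|^2=\langle(\Delta-\frac3{16})v,v\rangle$ on this space. By (F3), this is at least $\frac3{64}\|v\|^2$ for $v$ orthogonal to $\ker\sX$. Subtract from $u_m$ its projection onto $\ker\sX\cap\ker\sY$. Then $\|\Pi u_m\|\le5\|\sX\Pi u_m\|$ in both cases, and the bound follows.
\end{proof}

\subsection{From the Jacobi group to $G$}
\begin{proposition}\label{exact}
Let $k_2\le1$ and $\kappa\neq(0,0)$. Let $\alpha$ be a closed $(0,1)$-form with values in $\omega^\kappa$, for some congruence subgroup, whose components and their derivatives lie in $L^2_0$. Suppose that some $v\in L^2_0$ of $\sH_2$-weight $k_2$ satisfies
\[\sX v=\sZ\alpha_\sX,\qquad\sY v=\sZ\alpha_\sY .\]
Then $\alpha=\db u$ for a square-integrable section $u$ of $\omega^\kappa$.
\end{proposition}
\begin{proof}
Let $\mathcal K$ be the kernel of $\sX$ on the vectors of $\sH_2$-weight $k_2$ in $L^2_0$. It is closed and stable under $G_1$, and $\sY\mathcal K=0$ by Lemma \ref{weightone}. So we may assume that $v\perp\mathcal K$.

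We first find $u\perp\mathcal K$ of weight $\kappa$ with $\sX u=\alpha_\sX$. The component of $\sZ\alpha_\sX$ of $\sH_1$-weight $k_1$ is $2k_1\alpha_\sX$. If $k_1\ne0$, take for $u$ the corresponding component of $v/2k_1$. If $k_1=0$, then $k_2<0$, and $\sX$ has closed range by \eqref{lower}. The projection of $\alpha_\sX$ onto the orthogonal complement of this range is killed by $\sZ$. It vanishes by (F1), so $u$ exists in this case too.

Convolve $\sZ u-v$ with a test function on $G_1$. The result lies in $\mathcal K^\perp$ and is killed by $\sX$, so it is zero. Hence $\sZ u=v$. Taking components, we see that $\sL u\in L^2_0$.

We now have $\sY\sZ u=\sZ\alpha_\sY$. Apply the bounded operator $\sZ^{-1}1_{|\sZ|>\epsilon}$, which commutes with $J$, and let $\epsilon\to0$. By (F1) we get $\sY u=\alpha_\sY$. Separating $\sH_1$-weights gives $\sE u=0$ and $\sM u=\alpha_\sM$.

It remains to treat $w=\alpha_\sL-\sL u$. It has weight $(k_1-2,k_2)$, and it lies in $\mathcal K$ because $\sX\alpha_\sL=\sL\alpha_\sX$. Weight vectors in $\mathcal K$ are killed by $\sY$, hence by both $\sE$ and $\sM$. Suppose that $w\ne0$. Then $k_2=1$ by Lemma \ref{weightone}. Moreover $w$ is a highest weight vector for $\mathrm U(2)$, so $k_1-2\ge1$. In $\sH_1$-weight $k_1-2$ we therefore have $\sL\sL^*=\sL^*\sL+\sH_1\ge1$. It follows that $w=\sL u'$ for some $u'\in\mathcal K$ of weight $\kappa$. Then $\alpha=\db(u+u')$.
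\end{proof}

\subsection{Proof of Theorem \ref{principle}}\label{conclusion}
Let $n\in G$ be the translation $\tau_1\mapsto\tau_1+N/p$. The group generated by $\Gamma$ and $n$ is dense in $G$. Indeed, it contains an element of $G_1$ of trace $2+N^2/p$, so it is $p$-adically unbounded. Thus it contains the lattice $\Gamma$ with infinite index, and it is not discrete. The Lie algebra of its closure is non-zero and normalised by the Zariski-dense group $\Gamma$, so it is $\Lie(G)$.

Put $\Gamma'=\Gamma\cap n^{-1}\Gamma n$. Since $n$ is central in $J$, we have $\Gamma'\cap J=\Gamma\cap J$. So the spaces $L^2(\mu_t)$ are the same for $\Gamma$ and $\Gamma'$. The operator $n^*-1$ multiplies frequency $m$ by $\mathbf e(mN/p)-1$, which vanishes unless $m$ is prime to $p$.

\emph{Part (a).} The function on $\Gamma'\backslash G$ attached to $n^*f-f$ vanishes on every $J\delta_t$. By (F2) it is zero. So $f$ is $G$-invariant, which forces $f=0$ or $\kappa=(0,0)$.

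\emph{Part (b).} We have $H^1(X_\CC,\OO)=0$, because $\Gamma$ has finite abelianisation. So assume that $\kappa\ne(0,0)$. Let $\alpha$ be as in \S\ref{dolbeault}, and put $\alpha'=n^*\alpha-\alpha$. The components of $\alpha'$ and their derivatives are bounded and have mean zero on $\Gamma'\backslash G$. With $u_m$ as in Lemma \ref{bound}, put
\[v_t=\sum_{m\text{ prime to }p}\bigl(\mathbf e(mN/p)-1\bigr)\,\sZ u_m .\]
The derivatives of $\alpha$ are bounded. By Bessel's inequality, the sum therefore converges in $L^2(\mu_t)$, and $\|v_t\|\le C_1$ with $C_1$ independent of $t$. We have $\sX v_t=\sZ\alpha'_\sX$ and $\sY v_t=\sZ\alpha'_\sY$. Hence, for all $\varphi_1,\varphi_2\in C_c^\infty(\Gamma'\backslash G)$,
\[\bigl|\langle\sZ\alpha'_\sX,\varphi_1\rangle_{\mu_t}+\langle\sZ\alpha'_\sY,\varphi_2\rangle_{\mu_t}\bigr|\le C_1\|\sX^*\varphi_1+\sY^*\varphi_2\|_{\mu_t}.\]
Let $t\to0$. By (F2), the same inequality holds for the Haar measure. The Riesz representation theorem then gives $v\in L^2(\Gamma'\backslash G)$ with $\sX v=\sZ\alpha'_\sX$ and $\sY v=\sZ\alpha'_\sY$. We may project $v$ to $L^2_0$ and to $\sH_2$-weight $k_2$.

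By Proposition \ref{exact}, the harmonic projection $n^*\eta-\eta$ of $\alpha'$ vanishes. Thus $\eta$ is $G$-invariant. By Schur's lemma for $\mathrm U(2)$, either $\eta=0$, or $\kappa=(2,0)$ and $\eta$ is a multiple of $\eta_c$. We conclude by \S\ref{dolbeault}. \qed

\subsection{Classes in the kernel}
On $\fY_\Kli$ we have the horizontal line $\ell\subset\HH$ spanned by $u_1$. The rank two bundle $\ell^\perp/\ell$ has Hodge line $\ker(e_1|_\omega)$. Choose splittings of this Hodge filtration on an affine cover $(V_a)$. They define Lagrangian complements to $\omega$ in $\HH$ containing $\ell$. These complements differ by a cocycle
\[\gamma_{ab}\in\ker(e_1|_\omega)^{\otimes2}=\fF^{(0,2)}\subset\Sym^2\omega .\]
Each complement turns $\nabla$ into a connection on $\omega$. The induced connections on $\det\omega$ differ by $\pm\KS(\gamma_{ab})$. Hence $(\gamma_{ab})$ represents $\pm c$ on $\fY_\Kli$.

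\begin{proposition}\label{chern}
The class $c$ is a non-zero Hecke eigenclass, and $\pr(c)=0$ on $\fY_\Kli$.
\end{proposition}
\begin{proof}
Clearly $\pr(\gamma_{ab})=0$. Isogenies identify the bundles $\det\omega$ in characteristic zero, so $c$ is an eigenclass. The boundary of $X^*_\CC$ has codimension two, so $Y_\CC$ contains a complete curve. On this curve $\det\omega$ has positive degree, so $c\neq0$.
\end{proof}

This completes the proof of Theorem \ref{B}(a) and (b).

\begin{proof}[Proof of Theorem \ref{B}(c)]
Let $k_2\ge3$ and $f\in H^1_!(\omega^\kappa)$, with harmonic form $\eta$. By Kuga's formula \cite{OO}, the Casimir operator of $G$ acts on the components of $\eta$ as it does on holomorphic forms of weight $\kappa$. Let $v$ be a component lying in the $\mathrm U(2)$-type of highest weight $\mu$. Expanding the Casimir operator gives
\[4\|\sL v\|^2+2\|\sM v\|^2+4\|\sX v\|^2=\bigl(|\mu-(1,2)|^2-|\kappa-(1,2)|^2\bigr)\|v\|^2 .\]
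The possible $\mu$ are $(k_1,k_2-2)$, $(k_1-1,k_2-1)$ and $(k_1-2,k_2)$. For these, the factor on the right equals $12-4k_2$, $8-2k_1-2k_2$ and $8-4k_1$. The last two are negative. Hence $f=0$ if $k_2\ge4$.

If $k_2=3$, only the first type occurs, and it consists of holomorphic vectors. By Koecher's principle and \S\ref{dolbeault}, we get $f=c\cup h$ with $h\in H^0(X_E,\omega^{(k_1,1)})$. The product is taken through $\omega^{(2,0)}\otimes\omega^{(k_1,1)}\to\omega^{(k_1,3)}$. Comparing weights for the diagonal torus, we see that $\pr(f)$ is a multiple of the class of $(\gamma_{ab}h_0)$, where $h_0=\pr(h)$.

We trivialise the cocycle $\vartheta(\gamma_{ab}h_0)$ by means of the heat operator. Over the part of $\Ig_1$ above $\fY$, let $\mathcal P$ be the bundle of symplectic bases $(w_1,w_2,u_1,u_2')$ of $\HH$ in which $w_1,w_2\in\omega$ and $u_1$ is the canonical section. The matrix of $\nabla$ is a flat $1$-form on $\mathcal P$ with values in the Jacobi Lie algebra. By the Kodaira--Spencer isomorphism, it trivialises the tangent bundle of $\mathcal P$; compare the parallelisation in \cite{GHH}.

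We thus obtain operators $\sX,\sY,\sH_2,\sX^*,\sY^*,\sZ$, with the brackets of \S\ref{jacobi}, on the fibrewise polynomial functions on $\mathcal P$ with $p$ inverted. The first three span the vertical fields. Sections of $\det^k\omega$ are the functions of $\sH_2$-weight $k$ killed by $\sX$ and $\sY$. By \eqref{lift}, $\sZ$ acts on them as a non-zero multiple of $\vartheta$.

Put $\Phi=(2\sZ\sX^*-\sY^{*2})h_0$. Since $h_0$ has $\sH_2$-weight one, the brackets give
\[\sY\Phi=2\sZ\sY^*h_0-2\sZ\sY^*h_0=0,\qquad\sX\Phi=2\sZ h_0-\sZ h_0=\sZ h_0 .\]
Above $V_a$, let $x_a$ be the coordinate measuring the difference between the splitting given by $u_2'$ and the chosen one, scaled so that $\sX x_a=1$. It has $\sH_2$-weight two and is killed by $\sY$. The difference $x_b-x_a$ is a fixed non-zero multiple of $\gamma_{ab}$. The function
\[\Psi_a=\sZ(x_ah_0)-\Phi\]
is killed by $\sX$ and $\sY$, so it is a section of $\det^3\omega$. Rescaling $\iota$ by $b\in\Zp^\times$ fixes $x_a$ and multiplies $\sZ,\sY^*,\sX^*$ by $b^2,b,1$. Hence $\Psi_a$ is a section of $\fF^{(k_1+2,3)}[1/p]$. Finally, $\Psi_b-\Psi_a=\sZ((x_b-x_a)h_0)$. Thus $\vartheta(\gamma_{ab}h_0)$ is a coboundary.
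\end{proof}

\section{Application to Galois representations}\label{appl}

A Hecke eigenclass $f$ in the coherent cohomology of the Siegel threefold has a semisimple Galois representation $\rho_f$ \cite[Theorem 5.3.1]{Pilloni}. For $\ell\nmid Np$, the polynomial $\det(1-x\rho_f(\mathrm{Frob}_\ell))$ is the value on $f$ of
\[Q_\ell(x)=1-T_{\ell,2}x+\ell\bigl(T_{\ell,1}+(\ell^2+1)T_{\ell,0}\bigr)x^2-\ell^3T_{\ell,2}T_{\ell,0}x^3+\ell^6T_{\ell,0}^2x^4 .\]
We follow the conventions of \cite{Fiore}. Thus $T_{\ell,0},T_{\ell,1},T_{\ell,2}$ have similitudes $\ell^2,\ell^2,\ell$, and the cyclotomic character satisfies $\chi_{\mathrm{cyc}}(\mathrm{Frob}_\ell)=\ell$.

\begin{theorem}\label{galois}
Let $f$ be a non-zero Hecke eigenclass of one of the following kinds:
\begin{enumerate}[(a)]
\item $f\in H^0(X_E,\omega^\kappa)$ with $\kappa\ne(0,0)$;
\item $f\in H^1_!(\omega^\kappa)$ with $k_2\le1$, and $f\notin H^0(X_E,\OO)\,c$.
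\end{enumerate}
Let $\phi\colon\Zp\to\OO_E$ be continuous, multiplicative and non-zero. Then $\vartheta^\phi\pr(f)$ is an eigenclass on $\fX_\Kli$ for the Hecke operators away from $Np$, and it is non-zero even after restriction to $\fY_\Kli$. The representation $\rho_f\otimes(\phi\circ\chi_{\mathrm{cyc}})$ is attached to it.
\end{theorem}
\begin{proof}
The class exists by Theorem \ref{A} and is non-zero by Theorem \ref{B}. By Proposition \ref{commute}, its eigenvalues for $T_{\ell,0},T_{\ell,1},T_{\ell,2}$ are those of $f$ multiplied by $\phi(\ell)^2,\phi(\ell)^2,\phi(\ell)$. This replaces $Q_\ell(x)$ by $Q_\ell(\phi(\ell)x)$, which is the effect of twisting by $\phi\circ\chi_{\mathrm{cyc}}$.
\end{proof}

\end{document}
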